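\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{para}{\medskipamount}{\medskipamount}{}{}{\bfseries}{}{.5em}{\thmnumber{#2}}
\theoremstyle{para}
\newtheorem{para}[theorem]{}

\newcommand{\THS}{\mathsf{THS}}
\newcommand{\THSm}{\mathsf{THS}^{-}}
\newcommand{\ZCm}{\mathsf{ZC}^{-}}
\newcommand{\ZCM}{\mathsf{ZCM}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFfin}{\mathsf{ZF}^{\mathrm{fin}}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\DCS}{\mathsf{DCS}}
\newcommand{\It}{\mathsf{It}}
\newcommand{\ax}[1]{\textup{\textbf{#1}}}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\SN}{\mathbb{SN}}
\newcommand{\W}{\mathcal W}
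\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\tp}{\operatorname{tp}}
\renewcommand{\phi}{\varphi}

\title{The Strength of the Theory of Hyperfinite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a statement of ordinary mathematics is provable in the Theory of
Hyperfinite Sets $\THS$ of Andreev and Gordon if and only if it is provable in
Zermelo set theory with Choice and countable Replacement. We give a sharp form
of their theorem on Zermelo universes, show that it cannot be extended to $\ZFC$,
and characterize all theorems of $\THS$ about sets and thin classes.
\end{abstract}

\section*{Introduction}

A theory in which every set is finite can serve as a foundation only so far as
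infinite mathematics can be recovered inside it. In Vop\v enka's Alternative Set
Theory \cite{Vop} this is done by means of proper subclasses of finite sets; the
metamathematics of that theory was studied by Sochor \cite{Soch}. Henson,
Kaufmann and Keisler \cite{HKK,HK} showed that saturation principles can add a
great deal of strength to nonstandard arithmetic.

In the theory $\THS$ of Andreev and Gordon \cite{AG} the role of infinite sets is
played by \emph{thin} classes. The main theorem of \cite{AG}, Theorem~3.1, places
every thin class in a thin \emph{Zermelo universe}. This is an $\in$-model of
$\ZCm$, Zermelo set theory with Choice and without Regularity, whose power sets
are full. Hence ordinary mathematics provable in $\ZCm$ is provable in $\THS$.
The same paper notes that $\THS$ is strictly stronger than $\ZCm$, and interprets
it in the theory $\mathsf{NCT}$ of \cite{NCT}, a conservative extension of $\ZFC$.
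We know of no later improvement of either bound.

It is natural to expect that all of $\ZFC$ can be transferred. Thin classes are
closed under exponentiation and under thin unions, so in a model whose classes
are \emph{all} collections of its sets, the first non-thin cardinality is
inaccessible. We show that this expectation is false, and find the exact answer.

\emph{The theorems of ordinary mathematics provable in $\THS$ are exactly those
provable in $\ZCm$ with countable Replacement} (Theorem~\ref{ordinary}). This
includes all statements about finite sets. The two theories are mutually
interpretable, and $\ZFC$ proves their consistency. If the axioms of dependent
choices are removed from $\THS$, one gets exactly the theorems of $\ZCm$. If a
collection scheme is added, one gets exactly those of $\ZFC$.

The theorem on Zermelo universes improves accordingly. For any given countable
well-ordering the universe can be chosen closed under iteration of the power set
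along it (Theorem~\ref{universes}). But $\THS$ does not prove that one universe
serves for all countable well-orderings (Corollary~\ref{sharp}).

Behind these results is a description of everything that $\THS$ proves about
thin classes. The well-founded thin $\in$-structures form a set universe, and we
axiomatize its provable theory: it is Zermelo set theory with Choice,
Regularity, transitive containment, Mostowski collapse and the scheme of dependent
choices (Theorem~\ref{exact}). Moreover, every sentence that quantifies only over
sets, hyperfinite ones included, and thin classes is provably equivalent to a
sentence about this universe (Theorem~\ref{reduction}). For arbitrary sentences
this fails.

Several of our tools are borrowed. The interpretation of set theory by
well-founded extensional relations is classical; for it, and for constructibility
in Zermelo set theory, see Mathias \cite{Mat}. The definable saturated model is
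that of Kanovei and Shelah \cite{KS}, iterated slowly enough to avoid
Replacement. Taking unions of types as classes is the idea behind the chromatic
classes of \cite{NCT} and the coding of external sets in \cite{KR}.
Theorem~\ref{reduction} is an analogue of the reduction algorithms of Nelson
\cite{Nel} and of Kanovei and Reeken \cite{KR}, which are based on $\ZFC$.

\section{Axioms}

\begin{para}
We recall $\THS$ from \cite[\S1]{AG}. Its language is $\{\in\}$ and its objects
are classes. Members of classes are \emph{sets}, denoted by lower case letters,
and $\bH$ is the class of all sets. A \emph{set formula} mentions sets only. A set
is \emph{small} if all its subclasses are sets. A class is \emph{thin} if every
set included in it is small. The least class containing $\varnothing$ and closed
under $a\cup\{b\}$ is the class $\bS$ of \emph{standard} sets. The least class
containing $\varnothing$ and closed under $n\cup\{n\}$ is $\SN$. We write $F[X]$ for
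an image and $Z_{(d)}$ for $\{y:\langle d,y\rangle\in Z\}$. In the following axioms
$\Phi$ is any formula and $\phi$ is a set formula.
\begin{description}
\item[Ext] Classes with the same members are equal.
\item[Class] The class $\{y:\Phi(y)\}$ exists; parameters are allowed.
\item[Set] $\varnothing$ is a set, and so is $x\cup\{y\}$.
\item[Ind] If $\phi(\varnothing)$, and $\phi(x)\wedge\phi(y)$ always implies
$\phi(x\cup\{y\})$, then $\forall x\,\phi(x)$.
\item[Thin] Every thin class is included in a set.
\item[Comp] If $X$ is thin and $u\subseteq\bigcup X$, then $u\subseteq\bigcup x$ for
some $x\subseteq X$.
\item[Exp] For thin $X$ there is a thin $P$ with
$\forall y\,\exists p\in P\,(y\cap X=p\cap X)$.
\item[Choice] A relation with thin domain includes a function with the same domain.
\item[DC] If $\forall X\exists Y\,\Phi(X,Y)$, then for each $X$ there is $Z$ with
$Z_{(0)}=X$ and $\Phi(Z_{(n)},Z_{(n+1)})$ for all $n\in\SN$.
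\item[T] If all parameters of $\phi$ are standard and $\exists x\,\phi(x)$, then
$\exists x\in\bS\,\phi(x)$.
\end{description}
\end{para}

\begin{para}
$\THSm$ is $\THS$ without \ax{DC}. We also consider an additional scheme.
\begin{description}
\item[Coll] If $D$ is thin and $\forall d\in D\,\exists Y\,\Phi(d,Y)$, then
$\exists Z\,\forall d\in D\,\Phi(d,Z_{(d)})$.
\end{description}
\end{para}

\begin{para}
$\ZCm$ consists of Extensionality, Pairing, Union, Power Set, Infinity, Choice
and the full Separation scheme. $\ZCM$ is obtained by adding Regularity and two
more axioms: every set belongs to a transitive set, and every well-founded
extensional relation on a set is isomorphic to $\in$ on a transitive set, its
\emph{collapse}.
\end{para}

\begin{para}\label{schemes}
We use three further principles of standard set theory. The first two are
schemes with parameters.
\begin{description}
\item[$\DCS$] If $\forall x\exists y\,\phi(x,y)$, then every set is the first term of
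a sequence $(x_n)_{n\in\omega}$ with $\phi(x_n,x_{n+1})$ for all $n$.
\item[$\CR$] (countable Replacement) If $\forall n\in\omega\,\exists!y\,\phi(n,y)$, then
these $y$ form a set.
\item[$\It$] Every well-ordering $\prec$ of $\omega$ has the property $\It(\prec)$:
for every set $a$ there is a function $f$ on $\omega$ with
$f(i)=\cP\bigl(a\cup\bigcup_{j\prec i}f(j)\bigr)$ for all $i$.
\end{description}
Over $\ZCm$, $\DCS$ implies $\CR$: choose the pairs $\langle n,y\rangle$ in turn.
Also $\CR$ implies $\It$, since the usual justification of recursion along $\prec$
applies Replacement to countable sets only. $\ZFC$ proves $\ZCM+\DCS$.
\end{para}

\begin{para}\label{pairs}
Throughout, $(T,T^*)$ is any of the three pairs
\[
(\THSm,\ \ZCM),\qquad(\THS,\ \ZCM+\DCS),\qquad(\THS+\ax{Coll},\ \ZFC).
\]
Interpretations may translate equality by a congruence. Our metatheory is $\ZFC$.
\end{para}

\section{Basic facts and notions}

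\begin{para}\label{basic}
The following facts are proved without \ax{DC} in \cite[2.3--2.9, 2.15]{AG}.
\begin{enumerate}
\item $\bH$ and $\bS$ satisfy the theory $\ZFfin$ of hereditarily finite sets. A set
is small iff its size is in $\SN$. The class $\bS$ is thin and consists of the
hereditarily small sets.
\item Subclasses, finite unions, finite products and functional images of thin
classes are thin. If $X$ is thin, so is $\{y:y\subseteq X\}$. If $D$ is thin and
$Z_{(d)}$ is thin for each $d\in D$, then $Z\cap(D\times\bH)$ is thin.
\item Every subclass of a thin class $X$ has the form $y\cap X$.
\item (Idealization) Let $A$ be thin and let $\phi$ be a set formula with set
parameters. If $\exists x\,\forall a\in u\,\phi(a,x)$ for every set $u\subseteq A$, then
$\exists x\,\forall a\in A\,\phi(a,x)$.
\end{enumerate}
By \ax{Class}, induction over $\SN$ holds for all formulas, and sequences of classes
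can be defined by recursion on $\SN$. In uses of Idealization we call the elements
of $A$ \emph{conditions} on $x$. Finitely many kinds of conditions can be combined
in one formula $\phi$.
\end{para}

The next proposition is essentially \cite[2.19, 2.20]{AG}. We include a proof to
show that \ax{DC} is not needed.

\begin{proposition}[$\THSm$]\label{quot}
Let $X$ be thin.
\begin{enumerate}
\item Every equivalence relation on $X$ has a class of representatives.
\item There is a thin $P$ such that each subclass of $X$ is $p\cap X$ for exactly
one $p\in P$.
\item $X$ has a linear order in which every nonempty subclass has a least element.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Idealization gives a set function $f$ such that, for $a,b\in X$, $f(a)=f(b)$ iff
$a$ and $b$ are equivalent. Indeed, on a small $u\subseteq X$ one can send each point
to its equivalence class in $u$. Since $f[X]$ is thin, \ax{Choice} selects a preimage
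in $X$ for each of its elements. (2) follows from \ax{Exp}, \ref{basic}(3) and (1).
By (2) and \ax{Choice} we can select a point from each nonempty subclass of $X$, and
Zermelo's proof of the well-ordering theorem gives (3).
\end{proof}

\begin{para}\label{om}
A \emph{tower} over a thin class $A$ consists of thin classes $A_0=A,A_1,\dots,A_k$
and relations $\varepsilon_i\subseteq A_i\times A_{i+1}$ such that each subclass of
$A_i$ is $\{x:x\mathrel{\varepsilon_i}y\}$ for exactly one $y\in A_{i+1}$. Towers exist
by Proposition~\ref{quot}. A bijection between the bases of two towers of the same
height extends to an isomorphism.

An \emph{ordinary statement} says that a given sentence of simple type theory holds
in every tower of the appropriate height. In standard set theory it is read as
saying that the sentence holds in $(A,\cP(A),\dots,\cP^k(A))$ for every set $A$. This
is the typed form of the notion in \cite[\S5]{AG}: the elements of $A$ are treated
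as atoms. Relations and functions on $A$ can be quantified, so assertions of any
finite order about all groups, all topological spaces, the natural numbers or the
reals are ordinary statements.

Statements about finite sets are included. By \ax{T}, a set sentence holds in $\bH$
iff it holds in $\bS$. Ackermann's coding turns it into a sentence about $\SN$, and
so into a sentence about all second-order Peano systems.
\end{para}

\begin{para}\label{local}
We need a few facts about $\ZCM$; compare \cite{Mat}. It proves $\in$-induction for
all formulas, and every set is equinumerous with a von Neumann cardinal. So
$\kappa^+$ and $2^\kappa$ exist for every infinite cardinal $\kappa$.

The collection $H_{\kappa^+}$ of sets whose transitive closure has size at most
$\kappa$ is a set. To see this, take the set of all well-founded extensional
relations on subsets of $\kappa$ with a distinguished point. Give each of them as its
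value the image of that point under the collapse. Separation provides the relations
of equality and membership between values. The quotient is well-founded and
extensional, and its collapse is $H_{\kappa^+}$. In particular $V_\omega$ is a set.

A definable map from a set into a set is itself a set, by Separation. Hence
\emph{recursion along an ordinal is legitimate whenever its values stay in a fixed
set}. Satisfaction relations and ultrapowers of set structures are available as
usual.
\end{para}

\section{Well-founded thin $\in$-structures}

In this section we work in $\THSm$.

\begin{para}
For a relation $E$ on $G$ put $\ext(g)=\{h:h\mathrel Eg\}$. A \emph{frame} is a thin
class $G$ with a relation $E$ such that distinct points have distinct extensions
and every nonempty subclass has an $E$-minimal point. A frame with a distinguished
point is coded by a single thin class.

A \emph{match} between frames $G,G'$ is an isomorphism between downward closed
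subclasses of them. By induction on $E$, two matches agree where both are defined,
and so do their inverses. So the union $j$ of all matches is the largest match.
The objects of the interpretation $\W$ are the pointed frames, with
\[
(G,g)=_\W(G',g')\iff j(g)=g',\qquad
(G,g)\in_\W(G',g')\iff j(g)\mathrel{E'}g',
\]
where $g\in\dom j$ is required in both cases. Matches are closed under inverses and
composition, so $=_\W$ is a congruence. Distinct points of one frame give distinct
elements of $\W$, and the members of $(G,g)$ are the $(G,h)$ with $h\in\ext(g)$.

Extensionality holds in $\W$. If $(G,g)$ and $(G',g')$ have the same members, then
$j$ maps $\ext(g)$ onto $\ext(g')$. Then $j\cup\{\langle g,g'\rangle\}$ is a match, so
$j(g)=g'$.
\end{para}

\begin{proposition}[$\THSm$]\label{frames}\
\begin{enumerate}
\item If a class codes a family of frames with thin index class, then all of them
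embed as downward closed parts into one frame.
\item Every frame $G$ embeds as a downward closed part into a frame $G^+$ in which
every subclass of $G$ is the extension of a point.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The disjoint union of the frames is thin. Take representatives modulo $=_\W$,
with the relation $\in_\W$. This is extensional because $\W$ is. A nonempty subclass
meets the image of one of the frames, and a minimal point of the intersection is
minimal in the subclass.
(2) Using Proposition~\ref{quot}(2), add one new point for each subclass of $G$ that
is not yet an extension.
\end{proof}

\begin{para}\label{copy}
Thus every subclass of a frame $G$ determines an element of $\W$. Passing to
$G^{+++}$, every subclass of $G\times G$ determines a set of ordered pairs in $\W$.
Every thin class becomes a frame when it is well-ordered. So \emph{every thin
structure has an isomorphic copy in $\W$, and all its subclasses and relations are
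sets of $\W$}. Conversely, we regard a set $(G,g)$ of $\W$ as the thin class
$\ext(g)$. The frames $(\SN,\in)$ and $(\bS,\in)$ give $\omega$ and $V_\omega$ of $\W$.
\end{para}

\begin{theorem}\label{lower}
$\W$ is an interpretation of $T^*$ in $T$. For every ordinary statement $\sigma$,
$\THSm$ proves $\sigma\leftrightarrow\sigma^\W$.
\end{theorem}
\begin{proof}
Put the given elements of $\W$ into one frame $G$. Their pair, their unions, and the
subsets required by Separation are subclasses of $G$ by \ax{Class}, so they belong to
$\W$. The frame $G$ itself gives a transitive set containing them. Regularity is the
well-foundedness of $G$. The power set of $(G,g)$ is given by the subclass
$\{h:\ext(h)\subseteq\ext(g)\}$ of $G^+$. The frame $\SN$ gives Infinity, and a
well-ordering of $G$ gives Choice.

Let $r$ be a well-founded extensional relation on a set of $\W$. By \ref{copy} it
makes the corresponding thin class into a frame $G'$. Embed $G$ and $G'$ into one
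frame. Then $G'$ gives a transitive set of $\W$, and the isomorphism between $r$ and
this set belongs to $\W$ by \ref{copy}. So $\ZCM$ holds.

Suppose that $\forall x\exists y\,\phi(x,y)$ holds in $\W$. Apply \ax{DC} to the formula
``if $X$ codes a pointed frame, then so does $Y$, and $\phi^\W(X,Y)$''. We get a family
of pointed frames indexed by $\SN$, with any prescribed first term. Embed them and
$\SN$ into one frame. By \ref{copy} the sequence belongs to $\W$, so $\DCS$ holds. In the
same way \ax{Coll} yields Collection in $\W$, and hence $\ZFC$.

Finally, by \ref{copy} the iterated power sets of a set of $\W$ form a tower, and
every tower is isomorphic to one of this kind.
\end{proof}

\begin{remark}\label{WinZ}
The construction also works in $\ZCm$, with sets in place of thin classes and
$\omega$ in place of $\SN$. It gives an interpretation of $\ZCM$ in $\ZCm$, again
denoted by $\W$, for which \ref{copy} holds and ordinary statements keep their truth
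values.
\end{remark}

\section{Higher Zermelo universes}

Conditions (1)--(4) below are the conclusion of \cite[Theorem~3.1]{AG}. As there,
truth in a class refers to formal formulas of small length. Satisfaction for them is
definable by recursion on $\SN$ \cite[Proposition~3.4]{AG}.

\begin{theorem}[$\THS$]\label{universes}
Let $X$ be thin and let $\prec$ be a well-ordering of $\SN$. There is a thin class $Z$
with the following properties.
\begin{enumerate}
\item $X=x\cap Z$ for some $x\in Z$.
\item If $x\in Z$, then every subclass of $x\cap Z$ is $q\cap Z$ for some $q\in Z$.
\item Every set included in $Z$ belongs to $Z$.
\item $(Z,\in)$ satisfies $\ZCm$.
\item $\prec$ is represented in $Z$, and $(Z,\in)$ satisfies $\It(\prec)$.
\end{enumerate}
Moreover, for each ordinary statement provable in $\ZCm+\CR$, $\THS$ proves that it
holds in every such $Z$.
\end{theorem}
\begin{proof}
We build an abstract structure and then embed it into $(\bH,\in)$.

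Close $X$ under two operations: adding all sets included in the class, and adding,
for distinct members $x,y$, the element of $x\mathbin\triangle y$ with the least
Ackermann code. After $\SN$ steps we get a class $S\supseteq X$, thin by
\ref{basic}(2). The structure $(S,\in)$ is extensional. Every set included in $S$ is
small, hence included in some stage, and so belongs to $S$. In particular
$\bS\subseteq S$.

Let $\alpha$ be the order type of $\prec$ in $\W$, and let $\delta=\alpha\cdot\omega$.
Working in $\W$, start with a copy $G_0$ of $(S,\in)$. Form $G_{\xi+1}$ by adding one
new point for each subset of $G_\xi$ that is not yet an extension, and take unions
at limits. Since $\W$ satisfies $\CR$ and $\delta$ is countable, the cardinal
$\beth_\delta(|G_0|)$ exists. So the recursion up to $\delta$ can be carried out inside
a fixed set. We obtain a thin extensional structure $(G,E)$ with
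$G=\bigcup_{\xi<\delta}G_\xi$, and we identify $G_0$ with $S$. Points of $G_\xi$ have their
extensions in $G_\xi$, and every subclass of $G_\xi$ is the extension of a point of
$G_{\xi+1}$.

We claim that there is a set function $f$, defined on $G$, such that for $g,h\in G$:
\begin{itemize}
\item[(a)] $f(g)=g$ if $g\in S$, and $f(g)\ne f(h)$ if $g\ne h$;
\item[(b)] $f(g)\in f(h)$ iff $g\mathrel Eh$;
\item[(c)] $f(h)=f[u]$ if $\ext(h)$ is a set $u$.
\end{itemize}
These requirements form a thin class of conditions. By Idealization it suffices to
meet those concerning a small set $F\subseteq G$, where $u\subseteq F$ in (c).

Call $h\in F$ \emph{complete} if $\ext(h)\subseteq F$. Choose distinct sets $t_h$,
$h\in F$, of one rank $r$ that exceeds the ranks of the elements of $F\cap S$. Let $f$
be the identity on $F\cap S$. For $h\in F\setminus S$ define, in order of levels,
\[
f(h)=\begin{cases}
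f[\ext(h)]&\text{if $h$ is complete},\\
f[\ext(h)\cap F]\cup\{t_h\}&\text{otherwise}.
\end{cases}
\]
A complete $h\notin S$ has a predecessor outside $S$. Otherwise the set $\ext(h)$
would be a point of $S$ with the same extension as $h$. By induction, $f(h)$ has rank
greater than $r$ for all $h\in F\setminus S$. In particular no $t_h$ is a value of $f$.

Suppose $f(h)=f(h')$. By rank, either both points are in $S$, and then they are equal,
or neither is. In the latter case, if one of them is incomplete, its marker forces
$h=h'$. If both are complete, induction on the rank of the common value gives
$\ext(h)=\ext(h')$, so $h=h'$. This proves (a). For $h\notin S$, (b) and (c) now follow
from the definition. For $h\in S$, (b) follows by comparing ranks. If $h\in S$ and
$u=h\cap S$ is a set, then $u\in S$, and extensionality of $S$ gives $h=u=f[u]$. The
claim is proved.

Put $Z=f[G]$. It is thin, and $f$ is an isomorphism from $(G,E)$ onto $(Z,\in)$ fixing
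$S$. This gives (1) and (2). A set included in $Z$ is $f[u]$ for a small $u$, which
lies in some $G_\xi$ and so is an extension. Thus (c) gives (3). Since $\delta$ is a
limit ordinal, $G$ satisfies Pairing, Union and Power Set. Separation follows from
(2), Infinity from $\SN\subseteq G_0$, and Choice from a well-ordering of $G$. This is (4).

The relation $\prec$ is a subclass of $G_0$, so it is represented. Let $a\in G_\xi$, and
let $|i|$ be the position of $i$ in $\prec$. By induction on $|i|$, the $i$-th value
required by $\It(\prec)$ exists and has its members in $G_{\xi+|i|+1}$. So the required
function is a point of $G_{\xi+\alpha+4}$, and $\xi+\alpha+4<\delta$. This is (5).

An ordinary statement provable in $\ZCm+\CR$ is provable in $\THS$ by
Theorem~\ref{lower}. It holds in $Z$ because, by (2), iterated power sets in $Z$ form
towers.
\end{proof}

\section{An interpretation of $\THS$ without Replacement}

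The main result of this section is the converse of Theorem~\ref{lower}.

\begin{theorem}\label{exact}
There is a parameter-free interpretation $\cM$ of $T$ in $T^*$, the same for all three
pairs of \ref{pairs}. Provably in $\ZCM$, the universe $\W$ computed in $\cM$ is
definably isomorphic to the original universe. Consequently, for every
$\in$-sentence $\sigma$,
\[
T\vdash\sigma^\W\quad\Longleftrightarrow\quad T^*\vdash\sigma .
\]
\end{theorem}

Until the end of its proof we work in $\ZCM$, and ``set'' means a set of that theory.
The first step is the construction of Kanovei and Shelah \cite{KS}, with an estimate
of its size.

\begin{proposition}[$\ZCM$]\label{KS}
There is a definable operation that assigns to a set structure $N$ with one binary
relation and an infinite cardinal $\kappa$ an elementary extension $N'$ of $N$. It
realizes every finitely satisfiable set of at most $\kappa$ formulas in one variable
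over $N$. If $\kappa\le\mu$, $\theta=2^{2^\mu}$ and $N\in H_{\theta^+}$, then
$N'\in H_{\theta^+}$.
\end{proposition}
\begin{proof}
Let $I$ be the set of maps $a$ from the cardinal $2^\kappa$ to $\cP(\kappa)$ whose range
is an ultrafilter $U_a$ on $\kappa$. Order $\cP(\kappa)$, and then $I$,
lexicographically. For $s=\{a_1<\dots<a_n\}\subseteq I$ define an ultrafilter $U_s$ on
$\kappa^s$ by
\[
B\in U_s\iff(U_{a_n}i_n)\cdots(U_{a_1}i_1)\ \langle i_1,\dots,i_n\rangle\in B,
\]
where $(Ui)$ means ``for $U$-almost all $i$''. For $s\subseteq s'$ the projection maps
$U_{s'}$ to $U_s$. So the ultrapowers of $N$ by the $U_s$ form a directed system of
elementary embeddings. Let $N'$ be its limit. Its elements are equivalence classes of
pairs $(s,f)$ with $f:\kappa^s\to N$.

Given a set $p$ of formulas as in the statement, list its finite subsets as $p_i$,
$i<\kappa$, and choose $x_i\in N$ satisfying $p_i$. Some $U_a$ contains all the sets
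$\{i:\phi\in p_i\}$ for $\phi\in p$. Then $(\{a\},i\mapsto x_i)$ realizes $p$. Finally,
$|I|\le\theta$ and $\theta^\kappa=\theta$. So there are at most $\theta$ pairs $(s,f)$,
each in $H_{\theta^+}$.
\end{proof}

\begin{para}\label{sat}
Let $M_0=(V_\omega,\in)$. Obtain $M_{\alpha+1}$ from $M_\alpha$ by Proposition~\ref{KS}
with $\kappa=|\alpha|+\aleph_0$. Old elements keep their names, and a new element $c$ is
renamed $\langle\alpha,c\rangle$. Take unions at limits. For infinite $\mu$ all stages up
to $\mu^+$ stay in $H_{\theta^+}$, where $\theta=2^{2^\mu}$. By \ref{local}, $M_\alpha$ is
defined for every ordinal $\alpha$.

Let $(M,\in_M)$ be the union of this elementary chain. It is a definable class, and
the satisfaction relations of the stages define satisfaction for it. Every set
$A\subseteq M$ is included in some $M_\alpha$, because the indices of its new elements
lie in the transitive closure of $A$.

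The model $M_{\kappa^+}$ is $\kappa^+$-saturated: any $\kappa$ parameters lie in some
$M_\alpha$ with $\kappa\le\alpha<\kappa^+$, and types over them are realized in
$M_{\alpha+1}$. As usual it then realizes types in $\kappa$ variables over $\kappa$
parameters. Taking $\kappa$ large, we get:
\begin{enumerate}
\item every finitely satisfiable set of formulas over $M$, in any set of variables,
is realized in $M$;
\item every elementary map between subsets of $M$ extends to one whose domain
includes any given subset of $M$.
\end{enumerate}
\end{para}

\begin{para}
A \emph{code} is a pair $c=(A,p)$, where $A\subseteq M$ is a set, called the
\emph{support}, and $p$ is a set of complete $1$-types over $A$. Put
\[
[c]=\{m\in M:\tp(m/A)\in p\},\qquad\widehat m=\{n\in M:n\in_Mm\}.
\]
Call a definable collection $C\subseteq M$ \emph{invariant over $A$} if membership in
$C$ depends only on the type over $A$. Then $C=[c]$ for a code with support $A$, by
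Separation on the set of types. In particular $\widehat m$ has a code, and so does every
set $B\subseteq M$.

The objects of $\cM$ are the codes. We interpret $c=d$ as $[c]=[d]$, and $c\in d$ as
``$[c]=\widehat m$ for some $m\in[d]$''. The collections $[c]$ are called
\emph{$\cM$-classes}. The $\cM$-sets are exactly the $\widehat m$. Since $M$ is
extensional, we may identify $\widehat m$ with $m$.
\end{para}

\begin{proposition}[$\ZCM$]\label{class}
Every instance of \ax{Class} holds in $\cM$.
\end{proposition}
\begin{proof}
A translated formula is built from $m=n$, $m\in_Mn$ and $m\in[c]$ by connectives and
quantifiers over $M$ and over codes. If $h$ is an elementary map and
$A\subseteq\dom h$, let $h(A,p)$ be the code obtained by applying $h$ to $A$ and to the
parameters of the types in $p$. For each formula $\Psi$ of the above kind,
\[
\Psi(\bar m,\bar c)\iff\Psi(h\bar m,h\bar c)
\]
whenever $\dom h$ is a set containing $\bar m$ and including the supports of $\bar c$.
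This is proved by induction on $\Psi$. The atomic cases and connectives are immediate.
For an existential quantifier, extend $h$ by \ref{sat}(2) to the witness or to its
support. The converse direction uses $h^{-1}$.

Now let $A$ be the union of the supports of $\bar c$. If $\tp(m/A)=\tp(m'/A)$, then
$\mathrm{id}_A\cup\{\langle m,m'\rangle\}$ is elementary and fixes $\bar c$. So
$\{m:\Psi(m,\bar c)\}$ is invariant over $A$.
\end{proof}

\begin{proposition}[$\ZCM$]\label{thin}
An $\cM$-class is thin in $\cM$ iff it is a set.
\end{proposition}
\begin{proof}
If the size of $m$ in $M$ belongs to $\omega$, then $\widehat m$ is finite. All its subsets
are $\cM$-sets, so $m$ is small. Otherwise let $g\in M$ be a bijection from the size of
$m$ onto $m$. The $\cM$-class $\{g(n):n\in\omega\}$ is not an $\cM$-set, since its preimage
$\omega$ has no largest element. Thus $m$ is small iff $\widehat m$ is finite.

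Let $B\subseteq M$ be a set and let $\widehat m$ be infinite. The formulas $x\in m$ and
$x\ne b$, for $b\in B$, are finitely satisfiable. So $\widehat m\not\subseteq B$, and $B$ is
thin.

Conversely, suppose that $[c]$ is not a set, and let the support $A$ of $c$ be included
in $M_\alpha$. By Separation there is $m\in[c]\setminus M_\alpha$. Each $\phi\in\tp(m/A)$
has infinitely many solutions, since otherwise all of them would lie in $M_\alpha$.
Hence the formulas
\[
\forall y\in x\ \phi(y)\quad(\phi\in\tp(m/A)),\qquad
\text{``$x$ has at least $n$ elements''}\quad(n\in\omega)
\]
are finitely satisfiable. A realization is an $\cM$-set included in $[c]$ that is not
small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
\ax{Ext} is immediate and \ax{Class} is Proposition~\ref{class}. The sets $V_\omega$ and
$\omega$ are $\cM$-classes, and by induction they are the classes $\bS$ and $\SN$ of $\cM$.
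The axioms \ax{Set}, \ax{Ind} and \ax{T} hold because $M$ is an elementary extension of
$V_\omega$.

Let $B$ be thin in $\cM$, that is, a set. Realizing the formulas $b\in x$, for $b\in B$,
gives \ax{Thin}. If no finite part of $B$ covers $u$, then the formulas $x\in u$ and
$x\notin b$, for $b\in B$, are realized, so $B$ does not cover $u$. This gives \ax{Comp}.
For \ax{Exp} take $P=M_{\kappa^+}$, where $B\subseteq M_{\kappa^+}$ and $|B|\le\kappa$. This
set realizes every type over $B$, and the type of $y$ determines $\widehat y\cap B$.

For \ax{Choice}, let $X$ be a relation with support $A$ and domain $B$. Take $\kappa$ with
$A\cup B\subseteq M_{\kappa^+}$ and $|A\cup B|\le\kappa$. If $\langle b,m\rangle^M\in X$, then
$\langle b,m'\rangle^M\in X$ for any $m'\in M_{\kappa^+}$ realizing $\tp(m/A\cup B)$. Choose
such an $m'$ for each $b\in B$. The resulting pairs form a subset of $M_{\kappa^+}$, and
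so an $\cM$-class. Thus $\cM$ satisfies $\THSm$.

Suppose that $D\subseteq M$ is a set and that $(c_d)_{d\in D}$ is a set family of codes
with supports $A_d$. Then
\[
Z=\{\langle d,m\rangle^M:d\in D,\ m\in[c_d]\}
\]
is invariant over $D\cup\bigcup_dA_d$, and $Z_{(d)}=[c_d]$. The family of codes needed
for \ax{DC} is provided by $\DCS$, with $D=\omega$. The family needed for \ax{Coll} is
provided by Collection and Choice in $\ZFC$. So $\cM$ interprets $T$ in $T^*$.

By Proposition~\ref{thin}, frames in $\cM$ correspond exactly to well-founded
extensional relations on subsets of $M$. Send $(G,g)$ to $\pi_G(g)$, where $\pi_G$ is the
collapsing map. The largest match between $G$ and $G'$ is $\pi_{G'}^{-1}\circ\pi_G$, so
$=_\W$ and $\in_\W$ become equality and membership. Every set is a value, because it
belongs to a transitive set and $M$ has subsets of every cardinality. This is the
required isomorphism.

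If $T\vdash\sigma^\W$, then $T^*\vdash(\sigma^\W)^\cM$, and hence $T^*\vdash\sigma$. The
converse is Theorem~\ref{lower}.
\end{proof}

\begin{corollary}\label{con}
$\ZFC$ proves that $\THS$ is consistent.
\end{corollary}
\begin{proof}
Let $K$ be the set of all sets whose transitive closure has size less than
$\beth_{\omega_1}$. This cardinal is a strong limit, so $K$ satisfies $\ZCM$. Its
cofinality is uncountable, so $K$ is closed under countable sequences and satisfies
$\DCS$. Thus $\cM$ computed in $K$ is a set model of $\THS$.
\end{proof}

\section{Reduction of thin sentences}

\begin{para}
A \emph{thin formula} is built from $x=y$, $x\in y$ and $x\in X$ by connectives,
quantifiers over all sets, and quantifiers over thin classes. A set is small iff it
has the same members as a thin class, so smallness is expressible in this way. Thin
sentences can also express Theorem~\ref{universes}(1)--(5), with any recursive theory in
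place of $\ZCm$, and can quantify over the $\sigma$-classes and $\pi$-classes of
\cite{AG}, which are the unions and intersections of thin classes.
\end{para}

\begin{theorem}\label{reduction}
For every thin sentence $\Phi$, $\THSm$ proves $\Phi\leftrightarrow(\Phi^\cM)^\W$.
Consequently
\[
T\vdash\Phi\quad\Longleftrightarrow\quad T^*\vdash\Phi^\cM .
\]
\end{theorem}
\begin{proof}
Work in $\THSm$, and let $M$ be the structure of \ref{sat} built in $\W$. By
Proposition~\ref{thin}, the set quantifiers of $(\Phi^\cM)^\W$ range over $M$, and its
thin quantifiers range over the subsets of $M$ in $\W$. We compare $M$ with $\bH$ by a
back-and-forth argument. Since \ax{T} is only a scheme, the complexity of formulas has
to be bounded at each step.

Let $\Gamma_0$ consist of the quantifier-free formulas. Let $\Gamma_{n+1}$ consist of the
Boolean combinations of formulas $\exists v_1\dots\exists v_k\,\psi$ with $k\ge0$ and
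$\psi\in\Gamma_n$. For each $n$ of the metatheory there is a set formula $\mathrm{Tr}_n$
which, provably in $\ZFfin$, obeys Tarski's clauses on $\Gamma_n$. It defines what
$\bH\models\psi$ means for $\psi\in\Gamma_n$. We use only formulas belonging to $\bS$, and
identify them with the formulas of $\W$. By \ax{T} applied to $\mathrm{Tr}_n$, such a
sentence of $\Gamma_n$ has the same truth value in $\bH$ as in $\bS$, and therefore the same
as in $M$.

An \emph{$n$-link} is a function $h:A\to\bH$, where $A\subseteq M$ is a set of $\W$ regarded
as a thin class, such that
\[
M\models\psi(\bar a)\iff\bH\models\psi(h\bar a)
\]
for all $\psi\in\Gamma_n$ and all small tuples $\bar a$ from $A$. Links are injective. We
have just seen that the empty function is an $n$-link. Let $h:A\to\bH$ be an
$(n+1)$-link.

\emph{If $B\subseteq M$ is a set of $\W$, then $h$ extends to an $n$-link on $A\cup B$.}
Impose on a set function $f$ the conditions $f(a)=h(a)$ for $a\in A$, and
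$\bH\models\psi(f\bar b)$ for all $\psi\in\Gamma_n$ and $\bar b$ from $A\cup B$ with
$M\models\psi(\bar b)$. They form a thin class. Given a small set of them, conjoin the
formulas and existentially quantify the variables for elements outside $A$. The result is
in $\Gamma_{n+1}$ and holds of a tuple from $A$, hence of its image under $h$. So the small
set of conditions can be met. Idealization gives $f$. Its restriction to $A\cup B$ is an
$n$-link, because $\Gamma_n$ is closed under negation.

\emph{If $X$ is thin, then $h$ extends to an $n$-link whose range includes $X$.}
Take a copy of $Y=X\cup\ran h$ in $\W$ as a set of variables $v_y$. Consider the formulas
$v_{h(a)}=a$ for $a\in A$, and $\psi(v_{y_1},\dots,v_{y_k})$ for $\psi\in\Gamma_n$ with
$\bH\models\psi(y_1,\dots,y_k)$. They form a set of $\W$ by \ref{copy}. It is finitely
satisfiable in $M$, by the same use of $\Gamma_{n+1}$. By \ref{sat}(1) it has a realization
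$(m_y)_{y\in Y}$ in $\W$. The $m_y$ are distinct, and $m_y\mapsto y$ is the required link.

Now let $\Psi$ be a thin formula of quantifier depth at most $n$, and let $h:A\to\bH$ be an
$n$-link. For elements $a_i\in A$ and subsets $B_j\subseteq A$,
\[
\Psi(h\bar a,h[\bar B])\iff(\Psi^\cM)^\W(\bar a,\bar B).
\]
This follows by induction on $\Psi$. The atomic cases hold because $h$ is injective and
preserves membership in both directions. The two extension properties handle the
quantifiers. Here the image of a set of $\W$ under a link is thin, and the preimage of a
thin class is a set of $\W$ by \ref{copy}. The empty link gives the first assertion. The
second follows from it and Theorem~\ref{exact}.
\end{proof}

The restriction to thin sentences cannot be removed.

\begin{proposition}
There is a sentence $\Phi$ such that $\THS\vdash\Phi\leftrightarrow\sigma^\W$ for no
sentence $\sigma$.
\end{proposition}
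\begin{proof}
Let $\Phi$ say that $\bH$ and $\bS$ satisfy the same formal sentences of small length
without parameters. It holds in the model of Corollary~\ref{con}, where $\W\cong K$.

Fix finitely many instances of \ax{T}, given by formulas $\phi(x,\bar t)$. Add to $\ZFfin$
the sentences stating the truth values in $V_\omega$ of all $\phi(s,\bar t)$ and
$\exists x\,\phi(x,\bar t)$, with $s,\bar t\in V_\omega$ replaced by their definitions. This
theory is arithmetically definable. By Tarski's theorem it has a countable model $N$
that is not elementarily equivalent to $V_\omega$. Repeat the construction of $\cM$ in $K$
with $M_0=N$, identifying $V_\omega$ with the standard part of $N$. Elementarity of $M$
over $V_\omega$ was used only to obtain $\ZFfin$ and \ax{T}. So we get a model of the chosen
instances and of all other axioms of $\THS$, in which $\Phi$ fails and $\W\cong K$. By
compactness, $\THS+\neg\Phi$ has a model whose $\W$ is elementarily equivalent to $K$.
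\end{proof}

\section{Ordinary mathematics in $\THS$}

For ordinary statements, all that $\ZCM+\DCS$ adds to Zermelo set theory can be replaced
by the single axiom $\It$.

\begin{theorem}\label{ordinary}
Let $\sigma$ be an ordinary statement, for example a statement about finite sets. Then
\[
\THS\vdash\sigma\quad\Longleftrightarrow\quad\ZCm+\CR\vdash\sigma
\quad\Longleftrightarrow\quad\ZCm+\It\vdash\sigma,
\]
and these three theories are mutually interpretable. The same two assertions hold for
the pair $\THSm$, $\ZCm$ and for the pair $\THS+\ax{Coll}$, $\ZFC$.
\end{theorem}

It remains to obtain $\DCS$ from $\It$, which we do in an inner model. Let $(\dagger)$ be
the statement that the $\alpha$-th successor $\kappa^{+\alpha}$ exists for every infinite
cardinal $\kappa$ and every $\alpha<\omega_1$.

\begin{proposition}[$\ZCM+(\dagger)$]\label{inner}
Let $\kappa$ be an infinite cardinal and $B\subseteq\kappa$. There is a transitive class $N$,
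uniformly definable from $\kappa$ and $B$, which contains them and satisfies each axiom of
$\ZCM+\DCS$.
\end{proposition}
\begin{proof}
Let $L_\gamma$ be the constructible hierarchy over the transitive set
$L_0=(\kappa+1)\cup\{B\}$. For $\mu\ge\kappa$ and $\gamma<\mu^+$, the level $L_\gamma$ and its
canonical well-ordering lie in $H_{\mu^+}$. So they exist by \ref{local}. Put
\[
\mu_\alpha=\kappa^{+\alpha},\qquad N=\bigcup_{\alpha<\omega_1}L_{\mu_\alpha},
\]
with all cardinals computed in the ambient universe. The canonical well-ordering of $N$
is definable over $N$ from $\kappa$ and $B$.

\emph{Claim. If $\mu=\mu_\alpha$ and $C\subseteq L_\mu$ is definable over $N$ with parameters,
then $C\in L_{\mu^+}$.}

We use G\"odel's condensation argument \cite[Chapter~13]{Jech}, taking care to avoid
Replacement. There is a sentence with parameter $L_0$, true in $N$, whose transitive
models containing $L_0$ are levels of the hierarchy. Take a finite list of formulas,
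closed under subformulas, that contains this sentence, Extensionality and the definition
of $C$. Close $L_\mu$ and the parameters under the least-witness functions of $N$ for this
list. The hull is the image of a set of $\mu$ terms under evaluation. Evaluation is
definable, since each value is given by a finite computation. Separation therefore
provides the relations of equality and membership between values of terms. The quotient
of the set of terms is extensional and well-founded. Its collapse is some $L_\gamma$ with
$\gamma<\mu^+$, and the collapse of the hull fixes $L_\mu$ pointwise. So $C$ is definable
over $L_\gamma$, which proves the claim.

The claim gives Separation in $N$. It also gives Power Set: all subsets of $x\in L_\mu$ that
belong to $N$ lie in $L_{\mu^+}$, and so they form an element of $L_{\mu^++1}$. The canonical
well-ordering gives Choice. Since $\mu^+$ is regular, $L_{\mu^+}$ satisfies $\ZFC$ without
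Power Set. So it contains the collapse of any relation in $L_\mu$ that is well-founded and
extensional in $N$. The other axioms of $\ZCM$ are immediate.

Suppose that $N$ satisfies $\forall x\exists y\,\phi(x,y)$, and let $x_0\in N$. Let $x_{n+1}$ be
the least $y\in N$ with $\phi^N(x_n,y)$. The map $n\mapsto x_n$ is definable over $N$ by means
of finite sequences. Let $\alpha_n$ be least with $x_n\in L_{\mu_{\alpha_n}}$. By Separation in
the ambient universe, $n\mapsto\alpha_n$ is a set function from $\omega$ to $\omega_1$, so it is
bounded. Hence the graph of $n\mapsto x_n$ is included in one $L_{\mu_\alpha}$. By the claim it
belongs to $N$. Thus $\DCS$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordinary}]
By Theorems \ref{lower} and \ref{exact}, the theories $T$ and $T^*$ are mutually
interpretable and prove the same ordinary statements. This settles the case of
$\THS+\ax{Coll}$. With Remark~\ref{WinZ} it settles the case of $\THSm$. By \ref{schemes}, it
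remains to interpret $\ZCM+\DCS$ in $\ZCm+\It$ and to show that an ordinary theorem $\sigma$
of the former is a theorem of the latter.

First, $\ZCm+\It$ proves $(\dagger)^\W$. Given $\kappa$ and $\alpha$ in $\W$, apply $\It$ to the
extension $a$ of $\kappa$ and a well-ordering $\prec$ of $\omega$ longer than $\alpha$. By Cantor's
theorem the sizes of the sets $f(i)$ exceed that of $a$ and increase strictly along $\prec$.
The relation $\{\langle i,y\rangle:y\in f(i)\}$ has a copy in $\W$, and comparisons of size are
preserved by \ref{copy}. So $\kappa^{+\alpha}$ exists in $\W$. Proposition~\ref{inner}, with
$\kappa=\omega$ and $B=\varnothing$, now gives the interpretation.

Next, $\ZCM+(\dagger)$ proves $\sigma$. Suppose that $\sigma$ fails over a set $A$. Take an
infinite transitive set $t$ containing $A,\cP(A),\dots,\cP^k(A)$, where $k$ is the height of
the towers in $\sigma$. Using G\"odel pairing, code a copy of $(t,\in)$ by a subset $B$ of
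$\kappa=|t|$. The class $N$ of Proposition~\ref{inner} contains this copy, and hence its
collapse $t$. So $N$ computes the sets $\cP^i(A)$, $i\le k$, correctly, and $\sigma$ fails in $N$.
This is impossible, because $N$ satisfies the finitely many axioms used in a proof of $\sigma$.

Hence $\ZCm+\It$ proves $\sigma^\W$, and by Remark~\ref{WinZ} it proves $\sigma$.
\end{proof}

We can now see that Theorem~\ref{universes} is sharp.

\begin{corollary}\label{sharp}\
\begin{enumerate}
\item An ordinary statement can be added to $\ZCm$ in Theorem~\ref{universes}(4) iff it is
provable in $\ZCm+\CR$.
\item $\THS$ does not prove that any class, thin or not, is a model of $\ZCm+\It$. So $Z$ cannot
be chosen independently of $\prec$, and Replacement, even countable Replacement, cannot be
added in (4).
\item Some statement about finite sets is provable in $\ZFC$ but not in $\THS$.
\item $\THSm$ does not prove that a Zermelo universe exists, although it proves every ordinary
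theorem of $\ZCm$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) One direction is part of Theorem~\ref{universes}. Conversely, the universe obtained from a
thin class $X$ contains a tower over $X$. So a statement that can be added is provable in $\THS$,
and Theorem~\ref{ordinary} applies.

(2) If a class is a model of $\ZCm+\It$, then by induction on $\SN$ this theory has no proof of a
contradiction in $\bS$. Our interpretations transform proofs primitive recursively, so the same
is then true of $\THS$. By G\"odel's second theorem and Corollary~\ref{con}, $\THS$ cannot prove
this. The same argument for $\THSm$ and $\ZCm$ gives (4).

(3) The consistency of $\THS$ is such a statement.
\end{proof}

\begin{remark}
The gain over $\ZCm$ includes theorems of classical mathematics. Borel determinacy is an ordinary
statement. Martin's proof \cite{Mar} needs Replacement only to iterate the power set along
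countable ordinals, while Friedman \cite{Fr} showed that Zermelo set theory with Choice does not
suffice. So Borel determinacy is provable in $\THS$ and not in $\THSm$.
\end{remark}

\end{document}
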